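\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Sn}{\mathfrak{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoreme}{Th\'eor\`eme}

\title{Zeta functions of Severi--Brauer varieties of squarefree index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a field of characteristic zero. We prove that Kapranov's zeta function of a Severi--Brauer variety over $k$ of squarefree index is rational over the Grothendieck ring of stacks, and we compute it. The same holds for all the flag varieties of the underlying algebra. This is a partial answer to a question of Litt.

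\begin{center}{\bf R\'esum\'e}\end{center}
\noindent{\bf Fonctions z\^eta des vari\'et\'es de Severi--Brauer d'indice sans facteur carr\'e.}
En caract\'eristique nulle, nous calculons la fonction z\^eta de Kapranov d'une telle vari\'et\'e et montrons qu'elle est rationnelle sur l'anneau de Grothendieck des champs. Il en va de m\^eme pour les vari\'et\'es de drapeaux de l'alg\`ebre sous-jacente. Cela r\'epond en partie \`a une question de Litt.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

La fonction z\^eta d'une vari\'et\'e $Y$ est la s\'erie $Z_Y(t)=\sum_m[\Sym^mY]t^m$. Voici le r\'esultat principal.

\begin{theoreme}[cf.\ theorem \ref{main}]
Soit $A$ une alg\`ebre simple centrale d'indice sans facteur carr\'e sur un corps $k$ de caract\'eristique nulle. Pour toute vari\'et\'e $Y$ de drapeaux d'id\'eaux de $A$, la s\'erie $Z_Y(t)$ est rationnelle sur l'anneau obtenu en inversant $\LL$ et les $\LL^i-1$ dans $K_0(\Var_k)$.
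\end{theoreme}

Litt \cite{Litt} a trait\'e les courbes sans point rationnel, dont les coniques, et pos\'e la question pour les vari\'et\'es de Severi--Brauer. Koll\'ar \cite{Kollar} a class\'e les puissances sym\'etriques de celles-ci \`a \'equivalence birationnelle stable pr\`es. Nous ne traitons ni l'anneau non localis\'e, ni les indices divisibles par un carr\'e.

Une classe de Brauer d\'efinit un idempotent, qui mesure son d\'eploiement. En indice premier, le d\'ecompte des id\'eaux \`a gauche de $A[x]$, \`a la mani\`ere de Hey, d\'etermine la fonction z\^eta. Nous montrons que deux nombres premiers distincts donnent des idempotents dont les compl\'ementaires sont orthogonaux. Pour cela, nous comptons les sous-corps maximaux d'une alg\`ebre de degr\'e $pq$, et nous utilisons le fait qu'un groupe r\'esoluble transitif de degr\'e $pq$ est imprimitif.

\section{Introduction}

All fields have characteristic zero, and $\LL$ is the class of the affine line. For a variety $S$ over a field $k$, three rings will appear.
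\begin{itemize}
\item $K_0(\Var_S)$, the Grothendieck ring of varieties over $S$, see \cite{CLNS}.
\item $\Lambda$, obtained from $\Z[\LL]$ by inverting $\LL$ and all $\LL^i-1$ with $i\geq 1$.
\item $\K_S:=\Lambda\otimes_{\Z[\LL]}K_0(\Var_S)$. For $S=\mathrm{Spec}\,k$ this is the Grothendieck ring $\K_k$ of algebraic stacks \cite{Ekedahl}.
\end{itemize}
Forgetting the map to $S$ gives a $\K_k$-linear map $\int:\K_S\to\K_k$.

Kapranov's zeta function \cite{Kapranov} of a quasi-projective variety $Y$ is $Z_Y(t)=\sum_m[\Sym^mY]t^m$. We call a series \emph{rational} if it is a quotient of two polynomials with constant term $1$. Litt \cite{Litt} proved rationality for curves without rational points and asked about Severi--Brauer varieties. Koll\'ar \cite{Kollar} determined the stable birational types of their symmetric powers. We prove rationality over $\K_k$ for every squarefree index. This falls short of the full question in two ways: we work in $\K_k$ rather than in $K_0(\Var_k)$, and we do not treat indices divisible by a square.

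\begin{lemma}\label{point}
An element $x\in\K_S$ is zero if its image $x_s\in\K_{\kappa(s)}$ is zero for every point $s\in S$.
\end{lemma}
\begin{proof}
The vanishing of $x$ at a generic point of $S$ involves finitely many varieties and isomorphisms. These spread out, so $x$ vanishes over a nonempty open subset. Conclude by noetherian induction on the complement.
\end{proof}

The zeta function extends to a homomorphism $x\mapsto Z_x(t)$ from the additive group of $K_0(\Var_k)$ to $1+tK_0(\Var_k)[[t]]$. By a lemma of Totaro \cite[Lemma 4.4]{Gottsche},
\begin{equation}\label{totaro}
Z_{\LL x}(t)=Z_x(\LL t).
\end{equation}
Make the group $W=1+t\K_k[[t]]$ into a $\Z[\LL]$-module by letting $\LL$ act as $t\mapsto\LL t$. On the $m$-th graded piece of the $t$-adic filtration, $\LL$ acts as multiplication by $\LL^m$. Hence $W$ is a $\Lambda$-module, and $Z$ extends uniquely to a homomorphism $\K_k\to W$ satisfying (\ref{totaro}).

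Every element of $W$ is uniquely a product $\prod_{j\geq1}Z_{f_j}(t^j)$ with $f_j\in\K_k$. We define an endomorphism $\Theta$ of $W$ by
$$\Theta\Big(\prod_jZ_{f_j}(t^j)\Big)=\prod_jZ_{\LL f_j}(t^j).$$
It satisfies
\begin{equation}\label{lead}
\Theta\big(1+\delta t^m+O(t^{m+1})\big)=1+\LL\delta t^m+O(t^{m+1}).
\end{equation}
This is the $\LL$-th power for the power structure of \cite{GLM}, and it has the following geometric description (see \cite{Bilu} for general ground fields). Here $C_r\subset(\A^1)^r$ is the set of tuples of distinct points.

\begin{theorem}[Gusein-Zade, Luengo, Melle-Hern\'andez]\label{power}
Let $F_1,F_2,\ldots$ be quasi-projective varieties. The coefficient of $t^m$ in $\Theta(1+\sum_i[F_i]t^i)$ is
$$\sum_{m_1+2m_2+\cdots=m}\Big[\Big(C_{m_1+m_2+\cdots}\times\prod_iF_i^{m_i}\Big)\Big/\prod_i\Sn_{m_i}\Big].$$
\end{theorem}

Let $\psi^j(x)$ be the coefficient of $t^j$ in $tZ_x'(t)/Z_x(t)$. The map $\psi^j$ is additive, and (\ref{totaro}) gives $\psi^j(f(\LL)x)=f(\LL^j)\psi^j(x)$ for $f\in\Lambda$.

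\begin{lemma}\label{vanish}
Let $\varepsilon\in\K_k$ be an idempotent such that $\psi^j(\varepsilon)=\varepsilon$ for infinitely many $j$. Suppose that $f(\LL)\varepsilon=0$ for an integral polynomial $f$ having a coefficient equal to $\pm1$. Then $\varepsilon=0$.
\end{lemma}
\begin{proof}
Otherwise there is a homomorphism $\mu$ from $\K_k$ to a field with $\mu(\varepsilon)=1$. The element $\lambda=\mu(\LL)$ is neither zero nor a root of unity, so its powers are distinct. Applying $\psi^j$ and then $\mu$ to $f(\LL)\varepsilon=0$, we get $f(\lambda^j)=0$ for infinitely many $j$. But $f$ is nonzero over every field.
\end{proof}

\section{Orthogonality}

\begin{definition}
Let $X$ be a Severi--Brauer variety of dimension $N-1$ over $k$, with Brauer class $\alpha$. We set $e(\alpha):=[X]/[\PP^{N-1}]\in\K_k$.
\end{definition}

\begin{lemma}\label{idem}
The element $e(\alpha)$ is an idempotent which depends only on $\alpha$. If $\alpha$ and $\beta$ have coprime orders, then $e(\alpha+\beta)=e(\alpha)e(\beta)$. If $j$ is prime to the order of $\alpha$, then $\psi^j(e(\alpha))=e(\alpha)$.
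\end{lemma}
\begin{proof}
By lemma \ref{point}, $e(\alpha)[Y]=[Y]$ whenever all residue fields of $Y$ split $\alpha$. Taking for $Y$ a Severi--Brauer variety of class $\alpha$ gives the first assertion. A field splits $\alpha+\beta$ exactly when it splits both $\alpha$ and $\beta$. Hence $e(\alpha+\beta)$ and $e(\alpha)e(\beta)$ are both equal to their product.

Lemma \ref{point}, applied over $X$, shows that $e(\alpha)Z_X=e(\alpha)Z_{\PP^{N-1}}$. Let $\alpha_p$ be the $p$-primary part of $\alpha$. Over a residue field of $\Sym^mX$, the variety $X$ has a zero-cycle of degree $m$. Such a field therefore splits $\alpha_p$ if $p\nmid m$. Thus $(1-e(\alpha_p))Z_X$ is a series in $t^p$, and $(1-e(\alpha_p))\psi^j[X]=0$ for $p\nmid j$. As $e(\alpha)=\prod_pe(\alpha_p)$, we obtain $\psi^j[X]=e(\alpha)\psi^j[\PP^{N-1}]$ for $j$ prime to the order of $\alpha$. It remains to divide by the unit $\psi^j[\PP^{N-1}]=(\LL^{jN}-1)/(\LL^j-1)$.
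\end{proof}

Fix Brauer classes $\alpha_1,\ldots,\alpha_r$ and put $\varepsilon=\prod_i(1-e(\alpha_i))$. Call an extension $\kappa/k$ \emph{good} if it splits none of the $\alpha_i$, and call a point good if its residue field is. We write $x\equiv x'$ for $\varepsilon x=\varepsilon x'$, over $k$ or over any extension of $k$. The next lemma lets us compute classes by counting over good fields.

\begin{lemma}\label{count}
Let $Y\to S$ be a morphism of varieties over $k$.

$i)$ If $x\in\K_S$ and $[Y_s]\equiv x_s$ for every good point $s$, then $[Y]\equiv\int x$.

$ii)$ If $Y(\kappa)\to S(\kappa)$ is bijective for every good $\kappa$, then $[Y]\equiv[S]$.
\end{lemma}
\begin{proof}
The idempotent $\varepsilon$ vanishes over a field which is not good, so $(i)$ follows from lemma \ref{point}. In particular, a variety without good points has class $\equiv0$. In $(ii)$, the fibre over a good point consists of a rational point and of a complement without good points. So $(i)$ applies with $x=1$.
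\end{proof}

Let $\Omega(\Gamma)$ be the Burnside ring of a finite group $\Gamma$. The \emph{mark} of a $\Gamma$-set $S$ at a subgroup $H$ is $|S^H|$. The marks embed $\Omega(\Gamma)$ in a finite product of copies of $\Z$. By lying over, every homomorphism from $\Omega(\Gamma)$ to a field is the reduction of a mark. We use two classical results.
\begin{itemize}
\item (Dress \cite{Dress}) There is an idempotent $\iota\in\Omega(\Gamma)$ whose mark is $1$ at solvable subgroups and $0$ at all others.
\item (Conlon \cite{Conlon}, Jacobinski \cite{Jacobinski}) If two $\Gamma$-sets $S$ and $S'$ have the same marks at all solvable subgroups, then $\Z_\ell[S]\simeq\Z_\ell[S']$ for every prime $\ell$, and hence $\Z[S]^{\oplus h}\simeq\Z[S']^{\oplus h}$ for some $h\geq1$.
\end{itemize}
Isomorphic permutation lattices, and the resulting isomorphisms of tori, were studied by Scott \cite{Scott} and Prasad \cite{Prasad}. A continuous homomorphism $\mathrm{Gal}(\bar k/k)\to\Gamma$ turns $\Gamma$-sets into finite \'etale $k$-schemes. It thus defines a ring homomorphism $b:\Omega(\Gamma)\to\K_k$.

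\begin{proposition}\label{solvable}
We have $b(\iota)=1$.
\end{proposition}
\begin{proof}
For a $\Gamma$-set $S$, the series $\sum_m[\Sym^mS]t^m$ has mark $\prod_O(1-t^{|O|})^{-1}$ at $H$, where $O$ runs over the $H$-orbits in $S$. Taking logarithmic derivatives shows that $\psi^j\circ b=b$ when $j$ is prime to $|\Gamma|$.

Let $R_S$ be the $k$-torus with character lattice $\Z[S]$. There is a polynomial $P_S\in\Omega(\Gamma)[T]$, with mark $\prod_O(T^{|O|}-1)$ at $H$, such that $[R_S]=b(P_S)(\LL)$; see R\"okaeus \cite{Rokaeus}. Indeed, the twisted form of $\A^S$ is an affine space, and stratifying it by the set of nonzero coordinates determines $P_S$ by induction on $|S|$.

Write $1-\iota=[S]-[S']$. Then $R_S^h\simeq R_{S'}^h$ for some $h$, so $b(P_S^h-P_{S'}^h)(\LL)=0$. Applying $\psi^j$ gives $b(P_S^h-P_{S'}^h)(\LL^j)=0$ for all $j$ prime to $|\Gamma|$.

Let $\mu:\K_k\to F$ be a homomorphism to a field, and choose $H$ such that $\mu\circ b$ is the reduction of the mark at $H$. The powers of $\mu(\LL)$ are distinct, so $P_S^h$ and $P_{S'}^h$ have the same image in $F[T]$. The images of $P_S$ and $P_{S'}$ are monic, hence equal. Their second highest coefficients are $-|S^H|$ and $-|S'^H|$. Therefore $\mu(b(1-\iota))=0$. An idempotent lying in every maximal ideal is zero.
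\end{proof}

\begin{proposition}\label{orth}
Let $p\neq q$ be primes, and let $\alpha_p$ and $\alpha_q$ be Brauer classes over $k$ of index $p$ and $q$. Then $(1-e(\alpha_p))(1-e(\alpha_q))=0$ in $\K_k$.
\end{proposition}
\begin{proof}
Call this product $\varepsilon$. Let $A_p$ and $A_q$ be the corresponding division algebras, and put $A=A_p\otimes A_q$ and $n=pq$. A field $\kappa$ is good exactly when $A_\kappa$ is a division algebra.

Let $\Sigma\subset\mathrm{Gr}(n,A)$ be the variety of \'etale subalgebras of dimension $n$. Its points over a good field $\kappa$ are the maximal subfields $K$ of $A_\kappa$. The universal subalgebra defines an $\Sn_n$-torsor on $\Sigma$, so every $\Sn_n$-set $B$ gives a finite \'etale cover $\Sigma(B)\to\Sigma$. For $d\in\{p,q\}$, let $B_d$ be the set of partitions of $\{1,\ldots,n\}$ into $d$ blocks of equal size. Over a good field, the points of $\Sigma(B_d)$ above $K$ are the subfields of $K$ of degree $d$.

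\medskip
\emph{Step 1.} We claim that
\begin{equation}\label{blocks}
[\Sigma]\equiv[\Sigma(B_p)]+[\Sigma(B_q)]-[\Sigma(B_p\times B_q)].
\end{equation}
Put $\beta=(1-[B_p])(1-[B_q])\in\Omega(\Sn_n)$. Let $H\subset\Sn_n$ be solvable and transitive, and let $M$ be a minimal normal subgroup of $H$. Then $M$ has prime power order, and its orbits all have the same size, which exceeds $1$. By symmetry we may assume that $M$ is a $p$-group with $q$ orbits of size $p$. These orbits form an $H$-fixed element of $B_q$.

For any $H$-fixed element of $B_q$, the group $M$ acts on the $q$ blocks with orbits of equal size. That size is a power of $p$ dividing $q$, so it is $1$, and the blocks are the $M$-orbits. Thus $|B_q^H|=1$, and $\beta$ has mark zero at $H$.

It follows that $\beta\iota$ has mark zero at every transitive subgroup. Write $\beta\iota$ as a combination of orbits $\Sn_n/H$. The mark at a maximal $H$ occurring is nonzero, so every $H$ occurring is intransitive. For intransitive $H$, the variety $\Sigma(\Sn_n/H)$ has no good point, because the universal subalgebra is not a field at any of its points. By proposition \ref{solvable} and lemma \ref{point}, $\beta$ and $\beta\iota$ have the same image in $\K_\Sigma$. This proves (\ref{blocks}).

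\medskip
\emph{Step 2.} We compute the terms of (\ref{blocks}) using lemma \ref{count}. All descriptions of points below are over good fields. Let $E_d\subset A$ be the locally closed set of elements generating a subalgebra of dimension $d$. For $K\in\Sigma$ and $d\in\{p,q\}$, we have
$$[K\cap E_d]\equiv(\LL^d-\LL)[\Sigma(B_d)_K].$$
Define elements of $\Lambda$ by
$$a_p=\frac{(1-\LL^{p^2-1})(1-\LL^p)}{(1-\LL^{p-1})(1-\LL^{p^2})},\qquad
s_p=a_p\,\frac{1-\LL^{n^2}}{1-\LL^{nq}},\qquad
u_p=s_p\,\frac{1-\LL^{nq-p}}{1-\LL^{n-p}}.$$
Define $a_q,s_q,u_q$ symmetrically, and put $v=a_pa_q(1-\LL^{n^2})/(1-\LL^n)$.

Consider the map $(A_p\cap E_p)\times A^\times\to E_p$ given by $(x,g)\mapsto gxg^{-1}$. Its source has class $\equiv(\LL^{p^2}-\LL)(\LL^{n^2}-1)$. Let $y\in E_p(\kappa)$. The algebra $A$ has index $q$ over $\kappa[y]$, so $\kappa[y]$ splits $A_p$ and embeds in $(A_p)_\kappa$. By the Skolem--Noether theorem, the elements $x\in A_p$ with the same minimal polynomial as $y$ form one conjugacy class, of class $\equiv(\LL^{p^2}-1)/(\LL^p-1)$. For each such $x$, the solutions of $gx=yg$ form a vector space of dimension $n^2/p=nq$. Hence
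$$(\LL^{p^2}-\LL)(\LL^{n^2}-1)\equiv[E_p]\,\frac{\LL^{p^2}-1}{\LL^p-1}\,(\LL^{nq}-1),$$
that is, $[E_p]\equiv(\LL^p-\LL)s_p$.

Next consider the triples $(K,y,z)$ with $y\in K\cap E_p$ and $z\in K\setminus\kappa[y]$. Since $q$ is prime, they correspond bijectively to the pairs $(y,z)$ with $y\in E_p$, $yz=zy$ and $z\notin\kappa[y]$. Hence
$$(\LL^p-\LL)(\LL^n-\LL^p)[\Sigma(B_p)]\equiv[E_p](\LL^{nq}-\LL^p),$$
that is, $[\Sigma(B_p)]\equiv u_p$. The same computations apply to $q$.

Let $V\subset E_p\times E_q$ be the variety of commuting pairs. Such a pair generates a maximal subfield, so $[V]\equiv(\LL^p-\LL)(\LL^q-\LL)[\Sigma(B_p\times B_q)]$. We count the fibres of simultaneous conjugation $(A_p\cap E_p)\times(A_q\cap E_q)\times A^\times\to V$ as before; the centralizer now has dimension $n$. This gives
$$(\LL^{p^2}-\LL)(\LL^{q^2}-\LL)(\LL^{n^2}-1)\equiv[V]\,\frac{\LL^{p^2}-1}{\LL^p-1}\,\frac{\LL^{q^2}-1}{\LL^q-1}\,(\LL^n-1),$$
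that is, $[\Sigma(B_p\times B_q)]\equiv v$. By (\ref{blocks}), $[\Sigma]\equiv u_p+u_q-v$.

Finally, $\LL^{n^2}=[A]\equiv\LL+[E_p]+[E_q]+[E_n]$. An element of $E_n$ lies in exactly one maximal subfield, so
$$[E_n]\equiv(\LL^n-\LL)[\Sigma]-(\LL^p-\LL)u_p-(\LL^q-\LL)u_q.$$

\medskip
\emph{Step 3.} Combining these relations and dividing by $-\LL$, we find $f\varepsilon=0$, where
$$f=1-\LL^{n^2-1}-(1-\LL^{p-1})(s_p-u_p)-(1-\LL^{q-1})(s_q-u_q)-(1-\LL^{n-1})(u_p+u_q-v).$$
Expand $f$ in $\Z[[\LL]]$. For $d\in\{p,q\}$, the series $u_d-s_d$ is divisible by $\LL^{n-d}$. The series $s_d-a_d$ and $v-a_pa_q$ are divisible by $\LL^n$. Therefore
$$f=(1-a_p)(1-a_q)+O(\LL^{n-1}).$$
Now $a_d=1+\LL^{d-1}+O(\LL^d)$ and $p+q-2<n-1$, so the lowest term of $f$ is $\LL^{p+q-2}$. Clearing denominators gives a polynomial with lowest coefficient $\pm1$ which kills $\varepsilon$.

By lemma \ref{idem}, $\varepsilon=1-e(\alpha_p)-e(\alpha_q)+e(\alpha_p+\alpha_q)$ is fixed by $\psi^j$ for all $j$ prime to $n$. Lemma \ref{vanish} now gives $\varepsilon=0$.
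\end{proof}

\section{Main theorem}

We begin with a division algebra $A$ of prime degree $p$ and its Severi--Brauer variety $X$. Put
$$\Phi=[\PP^{p-1}],\qquad e=[X]/\Phi,\qquad y=[X]-\Phi=-\Phi(1-e).$$
For $a=\sum a_{ij}\LL^it^j\in t\Z[\LL][[t]]$, define
$$\Exp(a)=\prod_{i,j}(1-\LL^it^j)^{-a_{ij}},\qquad
\langle a\rangle=e+(1-e)\Exp(a)=\prod_{i,j}\big(1-(1-e)\LL^it^j\big)^{-a_{ij}}.$$
The next lemma is a motivic form of Hey's count of ideals \cite{Hey}. The use of theorem \ref{power} for Quot schemes follows Ricolfi \cite{Ricolfi}.

\begin{lemma}\label{hey}
We have $\Theta\langle t^p-\Phi t\rangle=\langle\LL^{p^2}t^p-\LL\Phi t\rangle$.
\end{lemma}
\begin{proof}
Let $Q_m$ be the variety of left ideals $I\subset A[x]$ of codimension $pm$. It is closed in a Quot scheme of $\A^1$. Let $Q_m^0$ be the closed subset where $x$ acts nilpotently on $A[x]/I$. Put $F=\sum[Q_m^0]t^m$ and $G=\sum[Q_m]t^m$.

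Translating ideals and intersecting them defines a morphism to $Q_m$ from the disjoint union of the varieties in theorem \ref{power}, with $F_i=Q_i^0$. It is bijective on geometric points, hence a piecewise isomorphism in characteristic zero. So $G=\Theta F$.

Over a field $\kappa$ splitting $A$, the variety $Q_m$ parametrizes the submodules of colength $m$ of $\kappa[x]^p$. Hermite's normal form gives $F=\Exp(\Phi t)$ and $G=\Exp(\LL\Phi t)$ over $\kappa$. By lemma \ref{point}, applied over $X$, these equalities hold over $k$ after multiplication by $e$.

If $\kappa$ does not split $A$, every nonzero left ideal of $A_\kappa[x]$ has a unique monic generator. If this generator has degree $r$, then $m=pr$. As $A_\kappa[x]$ is a graded domain, the ideal lies in $Q_m^0$ exactly when the generator is $x^r$. By lemma \ref{count},
$$(1-e)F=\frac{1-e}{1-t^p},\qquad(1-e)G=\frac{1-e}{1-\LL^{p^2}t^p}.$$
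Thus $F=\Exp(\Phi t)\langle t^p-\Phi t\rangle$ and $G=\Exp(\LL\Phi t)\langle\LL^{p^2}t^p-\LL\Phi t\rangle$. We conclude because $\Theta\,\Exp(\Phi t)=\Exp(\LL\Phi t)$.
\end{proof}

Since $p$ and $p-1$ are coprime, the following quotient lies in $\Z[\LL]$:
$$w=\frac{\LL^{p^2}-\LL^p}{(\LL^p-\LL)\Phi}=\LL^{p-1}\frac{(\LL^{p(p-1)}-1)(\LL-1)}{(\LL^{p-1}-1)(\LL^p-1)}.$$

\begin{proposition}\label{prime}
We have $Z_y(t)=\big\langle-\Phi t+(1+w\Phi)t^p-w(\LL^p)t^{p^2}\big\rangle$. In particular $Z_y(t)$ is rational.
\end{proposition}
\begin{proof}
Let $\varphi$ be the ring endomorphism of $\Z[\LL][[t]]$ sending $\LL$ to $\LL^p$ and $t$ to $t^p$. Consider the additive operator
$$\mathbf a(u)=(\varphi-\Phi)\big(u-w\varphi(u)\big)=-\Phi u+(1+w\Phi)\varphi(u)-\varphi(w)\varphi^2(u).$$
Put $D(t)=Z_y(t)/\langle\mathbf a(t)\rangle$. We must show that $D=1$. A monomial $u=\LL^it^j$ with $j\geq1$ satisfies $\varphi(u)=u^p$, so (\ref{totaro}) gives
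\begin{equation}\label{subst}
Z_{\LL^iy}(t^j)=Z_y(u)=\langle\mathbf a(u)\rangle\,D(u).
\end{equation}

Let $h=\sum_{j\geq0}h_jt^{p^j}$, where $h_0=1$ and $h_j=w\varphi(h_{j-1})\in\Z[\LL]$. Then $h-w\varphi(h)=t$, so $\mathbf a(h)=t^p-\Phi t$. Moreover $\LL h-w\varphi(\LL h)=(\LL-\LL^p)h+\LL^pt$. Using the definition of $w$, we get
\begin{align*}
\mathbf a(\LL h)&=(\LL^p-\LL^{p^2})\varphi(h)-\Phi(\LL-\LL^p)h+\LL^{p^2}t^p-\LL^p\Phi t\\
&=\Phi(\LL-\LL^p)\big(w\varphi(h)-h\big)+\LL^{p^2}t^p-\LL^p\Phi t\\
&=\LL^{p^2}t^p-\LL\Phi t.
\end{align*}
So lemma \ref{hey} says that $\Theta\langle\mathbf a(h)\rangle=\langle\mathbf a(\LL h)\rangle$.

The coefficient of $t$ in $D$ is zero, because $y=-\Phi(1-e)$. Suppose that $D=1+\delta t^m+O(t^{m+1})$ with $m\geq2$, and put $H=\prod_jZ_{h_jy}(t^{p^j})$. By (\ref{subst}),
$$\frac{H}{\langle\mathbf a(h)\rangle}=1+\delta t^m+O(t^{m+1}),\qquad
\frac{\Theta H}{\langle\mathbf a(\LL h)\rangle}=1+\LL^m\delta t^m+O(t^{m+1}).$$
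The second series is the image of the first under $\Theta$. By (\ref{lead}), $(\LL^m-\LL)\delta=0$, so $\delta=0$. Induction on $m$ gives $D=1$.
\end{proof}

Now let $A$ be a central simple algebra of degree $N$ and squarefree index $d$. For a prime $p\mid d$, let $A_p$ be the division algebra representing the $p$-primary part of its class. Write $X_p$, $\Phi_p$, $e_p$, $y_p$ for the objects attached above to $A_p$.

Let $Y$ be the variety of flags of right ideals of $A$ of reduced dimensions $0<d_1<\cdots<d_s<N$. Let $P(\LL)$ be the class of the split flag variety of this type, a Gaussian multinomial coefficient. If $p$ divides every $d_i$, let $P_p(\LL)$ be the Gaussian multinomial coefficient for the type $d_1/p<\cdots<d_s/p<N/p$, evaluated at $\LL^{p^2}$. Otherwise let $P_p=0$.

At a primitive $p$-th root of unity, $P$ and $P_p$ take the same value by the $q$-Lucas theorem: an ordinary multinomial coefficient in the first case, and zero in the second. We may therefore write
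$$(P-P_p)/\Phi_p=\sum_ic_{p,i}\LL^i,\qquad c_{p,i}\in\Z.$$

\begin{theorem}\label{main}
Let $A$ be a central simple algebra of squarefree index $d$ over a field $k$ of characteristic zero, and let $Y$ be a variety of flags of right ideals of $A$. Then $Z_Y(t)$ is rational over $\K_k$. Explicitly,
$$Z_Y(t)=\Exp(Pt)\prod_{p\mid d}\prod_iZ_{y_p}(\LL^it)^{c_{p,i}},$$
where $Z_{y_p}$ is given by proposition \ref{prime}.
\end{theorem}
\begin{proof}
Put $e=\prod_pe_p$. By lemma \ref{idem}, this is the idempotent of the class of $A$. By proposition \ref{orth}, the idempotents $1-e_p$ are pairwise orthogonal. Hence
$$1=e+\sum_p(1-e_p),\qquad 1-e_p=(1-e_p)\prod_{q\neq p}e_q.$$
Lemma \ref{point}, applied over $\prod_pX_p$, gives $e[Y]=eP$.

We claim that $(1-e_p)[Y]=(1-e_p)P_p$. By the second identity above and lemma \ref{point}, it is enough to check this over the residue fields of $\prod_{q\neq p}X_q$. So we may assume that $A=M_{N/p}(A_p)$. Over a field which does not split $A_p$, the right ideals of $A$ of reduced dimension $pr$ correspond to the $r$-dimensional subspaces of $A_p^{N/p}$, and there are no other right ideals. If some $d_i$ is prime to $p$, then $Y$ has no point over such a field. Otherwise, echelon forms parametrize these points by the usual Schubert cells, with entries in $A_p$. In both cases lemma \ref{count} proves the claim.

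Therefore
$$[Y]=eP+\sum_p(1-e_p)P_p=P+\sum_{p,i}c_{p,i}\LL^iy_p.$$
Applying $Z$ and (\ref{totaro}) gives the formula. Each factor is rational by proposition \ref{prime}.
\end{proof}

For a Severi--Brauer variety all the $P_p$ vanish, and we obtain the following.

\begin{corollary}
Let $X$ be a Severi--Brauer variety of dimension $N-1$ and squarefree index $d$. Then, in $\K_k$,
$$[X]=[\PP^{N-1}]+\sum_{p\mid d}\frac{\LL^N-1}{\LL^p-1}\big([X_p]-[\PP^{p-1}]\big).$$
The series $Z_X(t)$ is rational over $\K_k$, and hence also over the dimensional completion of $K_0(\Var_k)[\LL^{-1}]$.
\end{corollary}

\begin{corollary}
Let $X$ be a Severi--Brauer surface and $e=[X]/[\PP^2]$. Then, over $\K_k$,
\begin{multline*}
Z_X(t)=\frac{e}{(1-t)(1-\LL t)(1-\LL^2t)}\\
+\frac{(1-e)(1-\LL^6t^9)(1-\LL^{12}t^9)}{(1-t^3)(1-\LL^2t^3)(1-\LL^4t^3)(1-\LL^6t^3)(1-\LL^9t^9)}.
\end{multline*}
\end{corollary}

\begin{thebibliography}{99}

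\bibitem{Bilu} M.~Bilu, \emph{Motivic Euler products and motivic height zeta functions}, Mem. Amer. Math. Soc. 282 (2023).

\bibitem{CLNS} A.~Chambert-Loir, J.~Nicaise, J.~Sebag, \emph{Motivic integration}, Progr. Math. 325, Birkh\"auser, 2018.

\bibitem{Conlon} S.~B.~Conlon, \emph{Decompositions induced from the Burnside algebra}, J. Algebra 10 (1968).

\bibitem{Dress} A.~Dress, \emph{A characterisation of solvable groups}, Math. Z. 110 (1969).

\bibitem{Ekedahl} T.~Ekedahl, \emph{The Grothendieck group of algebraic stacks}, arXiv:0903.3143.

\bibitem{Gottsche} L.~G\"ottsche, \emph{On the motive of the Hilbert scheme of points on a surface}, Math. Res. Lett. 8 (2001).

\bibitem{GLM} S.~M.~Gusein-Zade, I.~Luengo, A.~Melle-Hern\'andez, \emph{A power structure over the Grothendieck ring of varieties}, Math. Res. Lett. 11 (2004).

\bibitem{Hey} K.~Hey, \emph{Analytische Zahlentheorie in Systemen hyperkomplexer Zahlen}, Dissertation, Hamburg, 1929.

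\bibitem{Jacobinski} H.~Jacobinski, \emph{Genera and decompositions of lattices over orders}, Acta Math. 121 (1968).

\bibitem{Kapranov} M.~Kapranov, \emph{The elliptic curve in the S-duality theory and Eisenstein series for Kac--Moody groups}, arXiv:math/0001005.

\bibitem{Kollar} J.~Koll\'ar, \emph{Symmetric powers of Severi--Brauer varieties}, Ann. Fac. Sci. Toulouse Math. 27 (2018).

\bibitem{Litt} D.~Litt, \emph{Zeta functions of curves with no rational points}, Michigan Math. J. 64 (2015).

\bibitem{Prasad} D.~Prasad, \emph{A refined notion of arithmetically equivalent number fields, and curves with isomorphic Jacobians}, Adv. Math. 312 (2017).

\bibitem{Ricolfi} A.~T.~Ricolfi, \emph{On the motive of the Quot scheme of finite quotients of a locally free sheaf}, J. Math. Pures Appl. 144 (2020).

\bibitem{Rokaeus} K.~R\"okaeus, \emph{The class of a torus in the Grothendieck ring of varieties}, Amer. J. Math. 133 (2011).

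\bibitem{Scott} L.~L.~Scott, \emph{Integral equivalence of permutation representations}, in Group theory (Granville, OH, 1992), World Scientific, 1993.

\end{thebibliography}

\end{document}
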